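\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\sxs}{S^2\times S^2}
\newcommand{\tet}{\mathrm{Tet}}
\newcommand{\oct}{\mathrm{Oct}}
\newcommand{\icos}{\mathrm{Icos}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Classifying the pseudofree actions of polyhedral groups on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to topological conjugacy, the locally linear, homologically trivial, pseudofree actions of all non-cyclic finite groups on $\sxs$. An action is determined by its rotation numbers, its equivariant homotopy type, and an element of the surgery group $L_5^s(\bz G)$. We list the values these invariants take and compute the order of the surgery group. Exactly six of the groups act only linearly. The icosahedral group has twelve actions, of which four are linear. For the dihedral group of order $2p$, the number of actions with given rotation numbers and homotopy type is exponential in $p$ and involves the class group of $\bq(\cos 2\pi/p)$.
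\end{abstract}

\maketitle

\section{Introduction}

Linear actions on a standard manifold suggest two kinds of rigidity. The weaker is that every finite group which acts also acts linearly. The stronger is that every action is conjugate to a linear one. In dimension four both are best understood for \emph{pseudofree} actions, those with only finitely many singular points. For locally linear pseudofree actions on $\bc P^2$, both statements hold \cite{HLM,Wi}. On a closed simply connected four-manifold with $b_2\ge3$, only cyclic groups act pseudofreely and homologically trivially \cite{Ed}. Pseudofree actions of cyclic groups are classified by invariants of Wilczy\'nski and Bauer \cite{Wi,BW}, and their realization was studied by Edmonds and Ewing \cite{EE}.

For pseudofree actions on $\sxs$, McCooey \cite{Mc} proved the weaker statement and left open the classification of the actions. In the homologically trivial case he showed that the isotropy groups are cyclic and that the group is polyhedral: it is cyclic, dihedral ($D_n$, of order $2n$), or one of $\tet=A_4$, $\oct=S_4$, $\icos=A_5$. Here we classify the homologically trivial actions of all the non-cyclic groups. The stronger rigidity statement fails, and it does so in two independent ways.

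From now on an \emph{action} is effective, locally linear, pseudofree and homologically trivial. Two actions of $G$ are \emph{equivalent} if they are conjugate by a homeomorphism inducing the identity on homology. Let $G$ be a non-cyclic polyhedral group. Fix a cyclic subgroup $C=\langle r\rangle$ of largest order $n$, so that $n=3,4,5$ for $\tet$, $\oct$, $\icos$. Put $U=(\bz/n)^\times/\{\pm1\}$. For $a\in U$ there is an embedding $\rho_a\colon G\to SO(3)$, unique up to conjugacy, in which $r$ rotates by $2\pi a/n$. Let $S_a$ denote the two-sphere with this action. The \emph{linear} actions are the products $S_a\times S_b$.

\begin{thm}\label{main}
The equivalence classes of actions of $G$ on $\sxs$ correspond bijectively to the triples
\[(\{a,b\},\,c,\,\theta),\qquad a,b,c\in U,\quad \theta\in L_5^s(\bz G),\]
where $\{a,b\}$ is an unordered pair and $a=b$ is allowed. The action corresponding to such a triple has the following properties.
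\begin{enumerate}
\item The rotation numbers of $r$ are $(a,b)$ at two of its fixed points and $(a,-b)$ at the other two.
\item It is $G$-homotopy equivalent to $S_c\times S_d$, where $d=ab/c$.
\item If $\theta=0$, it is smooth in the standard smooth structure. It is equivalent to a linear action if and only if $\theta=0$ and $c\in\{a,b\}$.
\end{enumerate}
The group $L_5^s(\bz G)$ is trivial for $\tet$ and $\oct$, and has order $2$ for $\icos$. For $D_n$ its order is
\[2^{\lfloor n/2\rfloor+1-\delta(n)}\cdot|\widetilde K_0(\bz D_n)[2]|,\]
where $\delta(n)$ is the number of divisors of $n$ and $[2]$ denotes the subgroup killed by $2$.
\end{thm}

\begin{cor}\label{numbers}
\begin{enumerate}
\item Each of $\tet$, $\oct$, $D_2$, $D_3$, $D_4$, $D_6$ has exactly one action, and it is linear. Every other non-cyclic polyhedral group has a smooth action which is not topologically conjugate to any linear one.
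\item $\icos$ has exactly twelve actions, four of them linear.
\item Let $p$ be an odd prime and $\mathrm{Cl}$ the class group of $\bq(\cos2\pi/p)$. Exactly $2^{(p-3)/2}|\mathrm{Cl}[2]|$ actions of $D_p$ have the same invariants $(\{a,b\},c)$, and so the same rotation numbers and $G$-homotopy type, as a given linear action.
\end{enumerate}
\end{cor}

Elements of $L_5^s$ were used by Cappell and Shaneson \cite{CS} to construct nontrivial $s$-cobordisms of quaternionic space forms, and our actions with $\theta\neq0$ are built in the same spirit. In dimension four the difficulty is to decide when different elements give different manifolds, since self-equivalences can identify them. Here they never do. We prove this by extending each self-equivalence over a five-dimensional thickening of $S_c$. We do not treat homologically nontrivial actions, and we do not know whether the actions with $\theta\ne0$ are smoothable.

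The paper is arranged as follows. Section~\ref{groups} contains the algebra, including the computation of $L_5^s(\bz G)$. Section~\ref{models} constructs an action for each triple. Section~\ref{homotopy} determines the rotation numbers and the equivariant homotopy type of an arbitrary action. Section~\ref{surgery} shows that every action is on our list and that the list has no repetitions.

\section{Group theory}\label{groups}

An embedding of $G$ in $SO(3)$ gives a presentation
\[G=\langle g_1,g_2,g_3\mid g_1^{m_1}=g_2^{m_2}=g_3^{m_3}=g_1g_2g_3=1\rangle\]
with $m_1=2$ and $m_3=n$. Every maximal cyclic subgroup is conjugate to one of the groups $C_i=\langle g_i\rangle$, and we may take $C_3=C$.

\begin{lem}\label{basic}
\begin{enumerate}
\item The map $\bigoplus_i H_2(C_i;\bz/2)\to H_2(G;\bz/2)$ is onto.
\item The Whitehead group of any polyhedral group is torsion-free, and its standard involution is trivial.
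\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider a central extension of $G$ by $\bz/2$ which splits over each $C_i$. Lift each $g_i$ to an element of order $m_i$. Since $m_1=2$, we can change the first lift by the central element if necessary, so that the product of the lifts is $1$. The extension therefore splits, and (1) follows by duality.

For (2), both assertions hold modulo $SK_1$ for every finite group. The group $SK_1$ is generated by induction from $p$-elementary subgroups. Here these are cyclic groups or dihedral $2$-groups, for which $SK_1=0$. See \cite{Ol}.
\end{proof}

All surgery groups have trivial orientation character. For a finite cyclic group $A$ we use the following facts \cite{WallVI,Bak}:
\begin{equation}\label{cyclicL}
L_5^s(\bz A)=0,\qquad L_4^s(\bz A)\text{ is torsion-free.}
\end{equation}

\begin{prop}\label{Lgroups}
The order of $L_5^s(\bz G)=L_1^s(\bz G)$ is as stated in Theorem~\ref{main}.
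\end{prop}

\begin{proof}
First let $G=D_n$. The irreducible $\bq G$-modules are the linear characters and one module $V_d$ for each divisor $d>2$ of $n$. Every simple factor of $\bq G$ is a matrix algebra over a real field, with an involution of orthogonal type. We write $\bz_\ell$ and $\bq_\ell$ for $\ell$-adic completions, and use the Rothenberg and localization sequences of \cite{RanExact}.

\smallskip\noindent{\bf Claim 1:} $L_1^p(\bz G)=0$.

The groups $L_1^p,L_2^p,L_3^p$ of $\bq G$ and $\bq_\ell G$ vanish. So does $L_1^p(\bz_\ell G)$, by reduction modulo the radical. Let $Y_\ell\subset K_0(\bq_\ell G)$ be the image of $K_0(\bz_\ell G)$. It consists of the characters vanishing on $\ell$-singular elements \cite[\S16.2]{Se}, so the quotient is torsion-free. The Rothenberg sequence gives
\[L_2^{Y_\ell}(\bq_\ell G)=0,\qquad L_1^{Y_\ell}(\bq_\ell G)=K_0(\bq_\ell G)/(Y_\ell+2K_0(\bq_\ell G)).\]
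By the localization sequence of $\bz_\ell G$, the Witt group of skew linking forms at $\ell$ vanishes. Hence $L_1^p(\bz G)$ embeds in $L_1^h(\bq G)$, which is $K_0(\bq G)/2$ modulo the regular representation. A class $\kappa$ in the image lies in $Y_\ell+2K_0(\bq_\ell G)$ for every $\ell$.

Let $\kappa_d$ be the multiplicity of $V_d$ in $\kappa$, modulo $2$. The principal $2$-block is the group ring of a $2$-group. Its only indecomposable projective contains each linear character once and each $V_{2^j}$ twice. After adding the regular representation if necessary, all linear characters thus have even multiplicity in $\kappa$, and $\kappa_{2^j}=0$.

Now let $\ell$ be odd and let $d\mid n$ be prime to $\ell$. If $d\le2$, the indecomposable projectives belonging to $d$ have the form $\chi+\sum_{j\ge1}V_{d\ell^j}$ with $\chi$ linear, so $\kappa_{d\ell^j}=0$. If $d>2$, each contains exactly one $\ell$-adic constituent of each $V_{d\ell^j}$, $j\ge0$, so $\kappa_{d\ell^j}=\kappa_d$. By induction $\kappa=0$.

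\smallskip\noindent{\bf Claim 2:} Let $\lambda$ be the pairing of a nonsingular $(-1)$-quadratic form on a projective $\bz G$-module $P$. Then $P$ is stably free. If $P$ is free, the discriminant of $\lambda$ lies in $2\Wh(G)$.

Let $Z$ be the center of $\bq G$. The module $P$ is locally free of even rank. Given a basis of $P\otimes\bq$, Morita equivalence turns $\lambda$ into an alternating matrix over each factor of $Z$. This defines a Pfaffian $\Pf(\lambda)\in Z^\times$, which we normalize to be $1$ for the standard hyperbolic pairing. Its square is the reduced norm $\Nrd(\lambda)$. A change of basis multiplies it by the reduced norm of the change.

In a basis of $P\otimes\bz_\ell$, the Pfaffian lies in $N_\ell=\Nrd K_1(\bz_\ell G)$. To see this, recall that quadratic forms over $\bz_\ell G$ are determined by their reductions modulo the radical. If $\ell$ is odd, the form is therefore hyperbolic. Over the principal $2$-block it is a sum of hyperbolic planes and planes of Arf invariant one, so $\lambda$ is again the standard pairing. Every other $2$-block is $M_2(O)$ for a commutative local ring $O$, with involution adjoint to a unimodular symmetric form. There the Pfaffian lies in $O^\times=\Nrd K_1(M_2(O))$.

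Now $\widetilde K_0(\bz G)$ is the id\`ele group of $Z$ modulo $Z^\times\prod N_\ell$, and $\Nrd K_1(\bz G)=Z^\times\cap\prod N_\ell$ \cite{CR,Ol}. The class of $P$ is represented by the reduced norms of the changes from a rational basis to local bases. This id\`ele is a ratio of Pfaffians, so the class is trivial. If $P$ is free, then $\Pf(\lambda)\in\Nrd K_1(\bz G)$. Since $SK_1(\bz G)=0$, the claim follows.

\smallskip
Duality acts on $\widetilde K_0(\bz G)$ by $-1$, since the involution does not change reduced norms. It acts trivially on $\Wh(G)$. By the two claims, the Rothenberg sequences reduce to $L_1^h(\bz G)\cong\widetilde K_0(\bz G)[2]$ and
\[0\to\Wh(G)/2\to L_1^s(\bz G)\to L_1^h(\bz G)\to0.\]
The rank of $\Wh(G)$ is the number of real irreducible representations minus the number of rational ones, namely $\lfloor n/2\rfloor+1-\delta(n)$. This proves the dihedral case.

The group $\widetilde K_0(\bz D_n)$ vanishes for $n\le6$ \cite{CR,EM}. Thus $L_1^s$ is trivial for $D_2,D_3,D_4,D_6$, and has order $2$ for $D_5$. By Dress induction \cite{Dr,WallVI}, $L_1^s(\bz G)$ is detected by restriction to hyperelementary subgroups. In $\tet$ and $\oct$ these are cyclic, $D_2$, $D_3$ or $D_4$, so $L_1^s=0$. For $\icos$ we find that restriction to $D_5$ is injective. Two distinct conjugates of $D_5$ meet in a group of order two. By the double coset formula and \eqref{cyclicL}, induction from $D_5$ followed by restriction is the identity. So restriction is also onto.
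\end{proof}

\section{The linear case and its relatives}\label{models}

A \emph{marking} of a closed, oriented, simply connected four-manifold $X$ is a basis $x,y$ of $H^2(X)$ with $x^2=y^2=0$ and $xy=1$. A map is \emph{marked} if it preserves these bases. By Freedman's theorem \cite{FQ}, every marked manifold has a marked homeomorphism to $\sxs$. We may therefore classify actions on marked manifolds up to marked equivariant homeomorphism.

Let $\Sigma$ be the singular set of an action on $X$. Let $\widetilde W$ be the complement of the interiors of invariant linear balls about $\Sigma$, and put $W=\widetilde W/G$. This is a compact manifold with fundamental group $G$, bounded by lens spaces. We write $(a,b)$ for the oriented representation of a cyclic group with these rotation numbers, and $-V$ for $V$ with the opposite orientation.

Fix $a,b,c\in U$. The orbifold $S_c/G$ has three cone points. Joining them by two arcs gives a $G$-cell structure on $S_c$. It has vertex orbits $G/C_i$, two free orbits of edges, and one free orbit of faces. Put $V_1=V_2=(1,1)$ and $V_3=(a,b)$. We thicken this complex to a smooth oriented five-dimensional $G$-manifold $K$. Start with the $0$-handles $G\times_{C_i}D(V_i\oplus\br)$, and attach two free orbits of $1$-handles and one free orbit of $2$-handles according to the cell structure.

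The singular set $J$ of $K$ is a union of arcs, one for each vertex. Remove open invariant tubes about these arcs to obtain $\widetilde Q$, and put $Q=\widetilde Q/G$. With $L_i=S(V_i)/C_i$ we have
\begin{equation}\label{handles}
Q=\Big(\coprod_{i=1}^3L_i\times D^2\Big)\cup(\text{two $1$-handles})\cup(\text{one $2$-handle}).
\end{equation}
We frame the $2$-handle so that $Q$ is spin. If $c=a$, we make the particular choice $K=S_a\times D(\rho_b)$, which has a handle decomposition of this form, and similarly if $c=b$. Collapsing the handles to their cores gives a $G$-homotopy equivalence $\pi\colon K\to S_c$. The induced chain equivalence $C_*(K,J)\to C_*(S_c,\text{vertices})$ is simple.

Let $X_0=\partial K$, and let $W_0$ be the associated manifold with boundary. Then
\[\partial Q=W_0\cup\coprod_i L_i\times I.\]

\begin{lem}\label{modellemma}
$X_0$ is diffeomorphic to $\sxs$. The action on it is pseudofree and homologically trivial, and $r$ has rotation numbers $(a,b)$, $(a,b)$, $(a,-b)$, $(a,-b)$. There is a marking in which $x$ is the pullback by $\pi$ of the generator of $H^2(S_c)$.
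\end{lem}

\begin{proof}
Forget the action. Homotopic circles in a four-manifold are isotopic, so handles of $K$ can be cancelled until one $0$-handle and one $2$-handle remain. Since $K$ is spin, it is $S^2\times D^3$. The pullback $x$ is primitive and isotropic, and determines $y$. The group preserves $x$ and the orientation, hence also $y$. Each singular arc contributes two singular points, with representations $V_i$ and $-V_i$, and $r$ fixes two arcs.
\end{proof}

Topological surgery is available for four-manifolds with finite fundamental group \cite[11.3]{FQ}. So $\theta\in L_5^s(\bz G)$ acts on the identity map of $W_0$ to give a simple homotopy equivalence $h_\theta\colon W_\theta\to W_0$ which is a homeomorphism on the boundary. Cone off the boundary spheres of the universal cover of $W_\theta$. The result is a marked manifold $X_\theta$ with an action. It has the same local representations and $G$-homotopy type as $X_0$. This is the action we assign to $(\{a,b\},c,\theta)$.

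\section{The nonlinear case: homotopy type}\label{homotopy}

Let $G$ act on a marked manifold $X$. Each nontrivial element has four fixed points, by the Lefschetz theorem. Isotropy groups are cyclic \cite{Mc}, so they are exactly the maximal cyclic subgroups. For such a subgroup $A$, the group $N(A)/A$ acts freely on the four points of $X^A$. The normalizer $N(A)$ is dihedral when $|A|\ge3$, except in $\tet$.

\begin{lem}\label{local}
The local representations of an isotropy group have the form $V,V,-V,-V$. They are invariant under orientation-preserving equivariant homeomorphisms.
\end{lem}

\begin{proof}
Let $A=\langle t\rangle$ have order $m\ge3$, the case $m=2$ being trivial. To $V=(a,b)$ associate the function
\[f_V(\zeta)=\frac{(\zeta^a+1)(\zeta^b+1)}{(\zeta^a-1)(\zeta^b-1)},\qquad \zeta^m=1,\ \zeta\neq1.\]
This function determines $V$, as in \cite{AB}. Indeed, if $V'=(a',b')$ and $f_V=f_{V'}$, clearing denominators gives
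\[(t^a+t^b)(1+t^{a'+b'})=(t^{a'}+t^{b'})(1+t^{a+b})\quad\text{in }\bz A.\]
The term $t^a$ occurs on the right, so $V$ and $V'$ share a rotation number up to sign. Cancelling the corresponding factor gives $V\cong V'$.

The $G$-signature theorem \cite[14B]{WallBook} says that the four functions sum to zero. If $N(A)$ is dihedral, the representations are $V,V,V',V'$, because $(-a,-b)\cong(a,b)$. Hence $V'=-V$. If $m=3$, the only representations are $\pm(1,1)$, and the conclusion is immediate.

Finally, an equivariant homeomorphism produces an $h$-cobordism of lens spaces, namely the quotient of the region between two nested linear balls. The signature theorem shows that its two ends have the same function $f_V$.
\end{proof}

Applied to $C$, the lemma defines the invariant $\{a,b\}$. For a fixed point $z$ of $A$, let $e_z\in(\bz/m)^\times$ be the product of the rotation numbers at $z$. The classes $x,y$ lift to $A$-equivariant line bundles. Their \emph{weights} $x_z,y_z\in\bz/m$ at the fixed points are defined up to adding constants. Localization in equivariant cohomology gives
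\begin{equation}\label{loc}
\sum_z\frac1{e_z}=\sum_z\frac{x_z}{e_z}=\sum_z\frac{y_z}{e_z}=\sum_z\frac{x_z^2}{e_z}=\sum_z\frac{y_z^2}{e_z}=0,\qquad\sum_z\frac{x_zy_z}{e_z}=1.
\end{equation}
In particular the weights of $x$ are not constant. Applying localization to the pullback of the Thom class of a fixed point shows that a marked $G$-homotopy equivalence preserves the numbers $e_z$.

The next three lemmas also hold for a group of order two. The first remains true if we remove further free orbits of balls from $\widetilde W$.

\begin{lem}\label{Whom}
$H_2(W;\bz/2)$ is generated by spherical classes and classes from $\partial W$, and $H_3(W;\bz/2)$ is generated by the boundary components. The manifold $W$ is spin.
\end{lem}

\begin{proof}
The quotient of $H_2(W;\bz/2)$ by the spherical classes is $H_2(G;\bz/2)$. The boundary maps onto this by Lemma~\ref{basic}. The class $w_2$ vanishes on both kinds of generators. The statement about $H_3$ is dual to the injectivity of $H^1(W;\bz/2)\to H^1(\partial W;\bz/2)$, which holds because isotropy groups generate $G$.
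\end{proof}

\begin{lem}\label{hopf}
Let $h\colon X\to X'$ be a marked $G$-map between two actions. Let $Z\supset\Sigma$ and $Z'\supset\Sigma'$ be finite invariant sets. Let $\phi$ be an equivariant, orientation-preserving linear isomorphism from balls about $Z$ onto balls about $Z'$ which agrees with $h$ on $\Sigma$. Then $h$ is $G$-homotopic to a map which equals $\phi$ on the balls and restricts to a homotopy equivalence of their complements.
\end{lem}

\begin{proof}
First deform $h$ to equal $\phi$ on the balls. Denote the complements by $\widetilde W$ and $\widetilde W'$. The pair $(X',\widetilde W')$ is $3$-connected, with $\pi_4=\bz[Z']$. So the only obstruction to compressing $\widetilde W$ into $\widetilde W'$, relative to the boundary, lies in
\[H^4(W,\partial W;\bz[Z'])\cong\bz[Z'/G].\]
This group is torsion-free, so the obstruction is detected after forgetting the action. Its coefficient at a point of $Z'$ is then the degree of $h$ minus the local degree of $\phi$, which is zero. The compressed map is a homology equivalence of simply connected spaces.
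\end{proof}

\begin{lem}\label{sections}
Let $E$ be a $G$-equivariant $\bc^2$-bundle over $X$ with $c_2(E)=0$, and let $\alpha_z,\beta_z$ be its weights at $z\in\Sigma$. Then
\[\sum_{z\in\Sigma/G}\frac{\alpha_z\beta_ze_z^{-1}}{|G_z|}=0\quad\text{in }\bq/\bz.\]
If every $E_z$ has a trivial summand, then $E$ has a nowhere-zero equivariant section.
\end{lem}

\begin{proof}
Near each $z$ choose an equivariant section which does not vanish away from $z$. If $E_z$ has a trivial summand, take it to be a nonzero constant. Otherwise take it of the form $(w_1^i,w_2^j)$. In both cases its index $\nu_z$ is congruent to $\alpha_z\beta_ze_z^{-1}$ modulo $|G_z|$. The only obstruction to extending these sections without further zeros is an integer $k\in H^4(W,\partial W;\pi_3S^3)$. Counting zeros gives $|G|k+\sum_{z\in\Sigma}\nu_z=c_2(E)=0$. Both assertions follow.
\end{proof}

Let $\cl$ be the line bundle with Chern class $x$. There is a central extension $\Gamma$ of $G$ by $U(1)$ which acts on $\cl$ and covers the action. Indeed, the unitary automorphisms of $\cl$ covering elements of $G$, taken modulo constants, form an extension of $G$ by a real vector space, and such an extension splits.

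Consider two-dimensional representations $R$ of $\Gamma$ on which $U(1)$ acts by scalar multiplication and for which $G$ acts effectively on $P(R^*)$. Call $R$ \emph{adapted} to $x$ if, for every $z\in\Sigma$, the character $\cl_z$ of the stabilizer of $z$ occurs in $R$. This is automatic at points with $|G_z|=2$. If $R$ is adapted, Lemma~\ref{sections} gives a nowhere-zero equivariant section of $\cl\otimes R^*$. Such a section defines a $G$-map $X\to P(R^*)\cong S^2$ which pulls $\mathcal O(1)$ back to $\cl$.

\begin{prop}\label{type}
There is a marked $G$-homotopy equivalence $X\to S_c\times S_d$. The elements $c,d\in U$ are determined by the action, and $cd=ab$.
\end{prop}

\begin{proof}
It is enough, for existence, to find representations adapted to $x$ and to $y$. The resulting map $X\to S_c\times S_d$ is a homotopy equivalence. By Smith theory it is bijective on singular sets, so it is a $G$-homotopy equivalence. For a group of order two, the sum of the two possible characters is adapted, so the existence statement holds in that case too.

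\smallskip\noindent{\bf Case 1:} $G=D_n=\langle r,s\rangle$.

Label the fixed points of $r$ so that $z_4=sz_1$ and $z_3=sz_2$. Then $e_1=e_4=e$ and $e_2=e_3=-e$, where $e=\pm ab$. Normalize the weights by $x_1=y_1=0$. By \eqref{loc},
\[x_4=x_2+x_3,\qquad y_4=y_2+y_3,\qquad x_2y_3+x_3y_2=e.\]
Let $R=\cl_{z_1}\oplus\cl_{z_4}$. A lift of any reflection exchanges the two summands, so it has two opposite eigenvalues. Hence $\cl\otimes R^*$ has a trivial summand at every singular point, except perhaps on the orbit of $z_2$. At $z_2$ its weights are $x_2$ and $-x_3$. Lemma~\ref{sections} gives $x_2x_3=0$. In the same way $y_2y_3=0$.

Thus, modulo the full power of a prime $\ell$ dividing $n$, exactly one of the following holds:
\begin{enumerate}
\item $x_2$ and $y_3$ are units, and $x_3=y_2=0$;
\item $x_3$ and $y_2$ are units, and $x_2=y_3=0$.
\end{enumerate}
Call this alternative the \emph{kind} of the action at $\ell$. Lemma~\ref{kinds} below shows that the kind does not depend on $\ell$. Its proof uses the present proposition only for groups of order $2$ and $4$, where there is nothing to check. It follows that $x$ has only the weights $0$ and $x_4$, and that $x_4$ is a unit. So $R$ is adapted to $x$, and the same argument applies to $y$. Necessarily $c=\pm x_4$ and $d=\pm y_4$, and $x_4y_4=e$.

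\smallskip\noindent{\bf Case 2:} $G=\tet$, $\oct$ or $\icos$.

By Case 1, the part of $\Gamma$ over a subgroup $D_2$ is nonabelian. So $\Gamma$ is the unique nontrivial central extension, obtained from the binary polyhedral group. There are three candidates for $R$ when $G=\tet$, and two otherwise.

For $\oct$ and $\icos$, Case 1 supplies an adapted representation over the dihedral group $N(C)$. The part of $\Gamma$ over $N(C)$ has just two irreducible two-dimensional representations with the right central character, and they are the restrictions of the two candidates. Choose $R$ accordingly. Over $D_3$ there is only one such representation, so $R$ is also adapted at the points with isotropy of order three.

For $\tet$, number the fixed points of $C$ so that $e_1=e_4=1$ and $e_2=e_3=-1$. Equations \eqref{loc} give $\{x_1,x_4\}=\{x_2,x_3\}$ in $\bz/3$, so only two weights occur. The three candidates for $R$ realize all three pairs of weights, so one is adapted.

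Uniqueness and the relation $cd=ab$ are vacuous for $\tet$ and $\oct$. For $\icos$ they follow by restriction to $D_5$.
\end{proof}

The remaining lemma does not follow from \eqref{loc}, since those congruences treat each prime separately.

\begin{lem}\label{kinds}
An action of $D_n$ has the same kind at all primes dividing $n$.
\end{lem}

\begin{proof}
The kind at $\ell$ can be read off modulo $\ell$. Passing to a subgroup, we may assume that $n=\ell\ell'$ is a product of two distinct primes. Let $X'=S_a\times S_b$ be the linear action with the same rotation numbers. It has the same kind at both primes. We compare $X$ with $X'$ after stabilization.

Let $G_2$ be the Sylow $2$-subgroup containing $s$. It has order $2$ or $4$, so there is a marked $G_2$-homotopy equivalence $h\colon X\to X'$. If $n$ is even, we may compose $h$ with $(\rho_a(s),1)$ if necessary to ensure that it preserves the oriented representations of $C$ on $X^C$. Every reflection is conjugate to one in $G_2$, whose centralizer is $G_2$. Therefore the bijection which $h$ induces on $G_2$-singular sets extends to a $G$-bijection $\Sigma\to\Sigma'$ preserving oriented local representations. (If $n$ is odd, choose any such extension on $X^C$.) Cover it by a linear $G$-isomorphism $\phi$ of balls, and form the closed manifold $M=W\cup_\phi-W'$ over $BG$.

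Let $M_2$ and $W_2'$ be the odd-degree covers of $M$ and $W'$ corresponding to $G_2$. By Lemma~\ref{hopf}, $M_2$ is homotopy equivalent to the double of $W'_2$, and its map to $BG_2$ factors through $W'_2$. So $M_2$ is spin, and hence so is $M$. Both have signature zero.

We claim that $[M]=0$ in the topological spin bordism group $\Omega_4(BG)$. By the Atiyah--Hirzebruch spectral sequence, the signature-zero part of this group is a $2$-group. It is therefore detected by transfer to $G_2$. The class $[M_2]$ comes from the signature-zero part of $\Omega_4(W_2')$. By Lemma~\ref{Whom} and the same spectral sequence, that part is generated by signature-zero classes from two-spheres and boundary components. These map to $BG_2$ through $B\bz/2$, and $\widetilde\Omega_4(B\bz/2)=0$. This proves the claim.

By Kreck's stable classification \cite[Theorem 2]{Kr}, $\phi$ extends to a homeomorphism $W\#k(\sxs)\to W'\#k(\sxs)$ over $BG$. On the second cohomology of the closed $G$-manifolds we obtain a $G$-isometry $\Phi$ of
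\[\Lambda=H\oplus F.\]
Here $H=\langle x,y\rangle$, and $F$ is a hyperbolic form on a free $\bz G$-module. The isometry preserves the weights of invariant classes at corresponding fixed points. Classes in $F^G$ are supported on free orbits and have weight zero.

The quadratic form $q(u)=u\cdot u/2$ is divisible by $\ell$ on $F^G$. So $\Phi$ induces an isometry of $(H/\ell,q)$, which either preserves or exchanges the lines spanned by $x$ and $y$. Put $\iota_\ell=1$ or $-1$ accordingly. The actions $X$ and $X'$ have the same kind at $\ell$ exactly when $\iota_\ell=1$. It remains to prove $\iota_\ell=\iota_{\ell'}$.

For $\omega^n=1$, let $D(\omega)$ be the determinant of $\Phi$ on the $\omega$-eigenspace of $r$. It is $\pm1$, since $\Phi$ preserves the nondegenerate symmetric form $u\cdot sv$ on that space. Work over $\bz_\ell$. For $u\in\{x,y\}$ and $w\in F^G\otimes\bz_\ell$, the Eichler transformation
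\[v\mapsto v+(v\cdot u)w-(v\cdot w)u-q(w)(v\cdot u)u\]
is a unipotent $G$-isometry which induces the identity on $H/\ell$. Composing $\Phi$ with one such map moves $\Phi(x)$ into $H$. A second fixes this vector and moves $\Phi(y)$ into $H$. So, without changing $\iota_\ell$ or $D$, we may assume $\Phi=\Phi_H\oplus\Phi_F$, with $\det\Phi_H=\iota_\ell$.

The determinant $D_F(\omega)$ of $\Phi_F$ on the $\omega$-eigenspace is its determinant on the hyperbolic quadratic lattice $F\otimes_{\bz G}\mathrm{Ind}_C^G\omega$ over $\bz_\ell[\zeta_n]$. The determinant of an isometry of this lattice depends only on its reduction modulo the maximal ideal. For $\ell=2$ it is given by the Dickson invariant of the reduction. The reduction does not change when $\omega$ is multiplied by an $\ell$th root of unity. So if $\zeta,\zeta'$ have orders $\ell,\ell'$, then
\[D(1)=\iota_\ell D(\zeta),\qquad D(\zeta')=D(\zeta\zeta').\]
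Exchanging the primes gives $D(1)=\iota_{\ell'}D(\zeta')$ and $D(\zeta)=D(\zeta\zeta')$. Hence $\iota_\ell=D(1)D(\zeta\zeta')=\iota_{\ell'}$.
\end{proof}

Every action now has well-defined invariants $(\{a,b\},c)$. By Lemma~\ref{modellemma} and the map $\pi$, the actions $X_\theta$ of Section~\ref{models} have the invariants used to construct them.

\section{The nonlinear case: surgery}\label{surgery}

Fix $(\{a,b\},c)$, and keep the notation $K,J,Q,X_0,W_0$ of Section~\ref{models}. All homotopy equivalences of manifolds with lens space boundary will be homeomorphisms on the boundary. In dimension four the torsion of such a map satisfies $\tau=-\bar\tau$. By Lemma~\ref{basic} it is therefore simple.

\begin{prop}\label{onto}
Every action $X$ with invariants $(\{a,b\},c)$ is equivalent to some $X_\theta$.
\end{prop}

\begin{proof}
By Proposition~\ref{type} there is a marked $G$-homotopy equivalence $X\to X_0$. It preserves the numbers $e_z$, which distinguish $V$ from $-V$ when the isotropy group has order at least three. So it preserves oriented local representations. Lemma~\ref{hopf} gives a marked simple homotopy equivalence $h\colon W\to W_0$, linear on the boundary.

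Its normal invariant lies in
\[[W_0/\partial W_0,G/TOP]\cong\bz\oplus H_2(W_0;\bz/2).\]
The first coordinate is a difference of signatures, so it vanishes. By Lemma~\ref{Whom}, the second is a sum of spherical classes and boundary classes. We remove both kinds.

Let $\alpha\in\pi_2(W_0)$. The Novikov pinch map, defined by $\alpha\circ\eta^2\in\pi_4(W_0)$, is a self-equivalence relative to the boundary which is the identity on $\pi_1$ and $\pi_2$. Since $w_2(\alpha)=0$, composing with it adds $\alpha$ to the normal invariant \cite[Theorem 5.1]{CH}, \cite[Theorem 18]{KT}. This removes the spherical classes.

Let $L$ be a boundary component with $H_2(L;\bz/2)\ne0$. The nonzero class is a normal invariant of finite order on $L\times I$. By \eqref{cyclicL} its surgery obstruction vanishes, so it is realized by a homotopy equivalence $A\to L\times I$. Two copies of $A$ stacked together have trivial normal invariant. By \eqref{cyclicL} again, they form a product relative to both ends. Regrouping an infinite stack gives
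\[A\cup L\times[0,\infty)\cong L\times[0,\infty)\]
relative to the boundary. So attaching $A$ to $W$ adds the boundary class to the normal invariant, and coning off gives an action equivalent to $X$.

We may thus assume that $h$ has trivial normal invariant. By the surgery exact sequence there are $\theta\in L_5^s(\bz G)$ and a homeomorphism $W\to W_\theta$ compatible up to homotopy, relative to the boundary, with the maps to $W_0$. It lifts and cones off to a marked equivariant homeomorphism $X\to X_\theta$.
\end{proof}

To distinguish the $X_\theta$ we need to control the self-equivalences of $W_0$. We will use the following case of the intersection theory of Hatcher and Quinn \cite{HQ}; see also \cite{KW}.

Let $P$ be a compact smooth five-manifold. Let $Z\subset N$ be a pair of CW complexes in which $Z$ is the zero section of a neighborhood that is a real vector bundle $\nu$ of rank four. Let $f\colon P\to N$ be transverse to $Z$, with $f(\partial P)\cap Z=\emptyset$. Let $\mathcal E$ be the homotopy pullback of $P\to N\leftarrow Z$. The closed one-manifold $f^{-1}(Z)$ defines a class
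\[o(f)\in\Omega_1(\mathcal E;\xi),\qquad \xi=\nu-TP,\]
in the bordism group of one-manifolds over $\mathcal E$ whose stable normal bundle is identified with $\xi$.

\begin{lem}\label{disjoin}
If $o(f)=0$, then $f$ is homotopic relative to $\partial P$ to a map into $N\setminus Z$.
\end{lem}

\begin{proof}
Let $Y$ be a null-bordism. By general position we may embed this surface in $P\times[0,1)$, with boundary $f^{-1}(Z)\times0$. Its normal bundle has rank four, so the stable isomorphism with $\nu$ destabilizes, relative to $\partial Y$. The paths in the definition of $\mathcal E$ now give a homotopy $P\times I\to N$ of $f$, relative to $\partial P$, which is a bundle map to $\nu$ near $Y$.

We compress the complement of a tube about $Y$ into $N\setminus Z$, keeping the map fixed on the boundary of the tube and on $B=P\times0\cup\partial P\times I$. The pair $(N,N\setminus Z)$ is $3$-connected. By excision, the obstructions lie in groups $H^j(P\times I,B\cup Y)\cong H^{j-1}(Y,\partial Y)$ with local coefficients and $j\ge4$. These groups vanish.
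\end{proof}

\begin{lem}\label{unique}
Let $f_0,f_1\colon X_0\to S_c$ be $G$-maps which pull the generator back to $x$. Then $f_1$ is $G$-homotopic to $\gamma f_0$ for some $\gamma\in SO(3)$ centralizing $\rho_c(G)$.
\end{lem}

\begin{proof}
Write $S_c=P(R^*)$, where $R$ is a representation of the binary polyhedral group $\widetilde G$. The equivariant line bundles $f_i^*\mathcal O(1)$ have the same Chern class, so they differ by a character $\chi$ of $G$. The weights of $x$ are not constant. Hence the eigenvalues of a noncentral element of $\widetilde G$ on $f_i^*\mathcal O(1)$, over its fixed points, are exactly its two eigenvalues on $R$. It follows that $R\otimes\chi\cong R$. An intertwiner gives $\gamma$. After replacing $f_0$ by $\gamma f_0$, both maps come from nowhere-zero equivariant sections of the same bundle $E=\cl\otimes R^*$.

At a singular point $z$ we have $E_z=1\oplus\psi$, with $\psi$ a faithful character. So the two sections are homotopic, through nowhere-zero equivariant sections, over the balls about $\Sigma$. By Lemma~\ref{disjoin}, applied to $P=W_0\times I$ and the zero section, the obstruction to extending this homotopy lies in $\Omega_1(W_0;\xi)$, where $\xi=E-TW_0$. There is an exact sequence
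\[\bz/2\to\Omega_1(W_0;\xi)\to H_1(W_0)\to0,\]
in which $\bz/2$ is generated by the nontrivially framed circle $\eta$.

We may multiply the homotopy over the orbit of one ball by $e^{2\pi it}$, $t\in I$. Let $L$ be the corresponding lens space. This changes the obstruction by the image of a class $o_z\in\Omega_1(L;\xi)$. The new zeros form the zero set of a generic section of the line bundle $\psi$ over $L$. So $o_z$ maps to the dual of $\pm c_1(\psi)$, which generates $H_1(L)$. These classes generate $H_1(W_0)$.

If $|G_z|=2$, then $L=\br P^3$ and $w_2(\xi|_L)\ne0$. In this case $\Omega_1(L;\xi)\cong\bz/4$, so $2o_z=\eta$. The classes $o_z$ therefore generate $\Omega_1(W_0;\xi)$, and we can make the obstruction vanish.
\end{proof}

The next lemma is related to the theorem of Straus and Browder on making equivariant homotopy equivalences isovariant \cite{Sch}.

\begin{lem}\label{extend}
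Let $k\colon W_0\to W_0$ come from a marked $G$-homotopy equivalence of $X_0$ which preserves $\widetilde W_0$ and is a linear isometry on the balls. Then $k$ extends to a simple homotopy equivalence of $(Q,\partial Q)$ which restricts to a homotopy equivalence of $\coprod L_i\times I$.
\end{lem}

\begin{proof}
Write $k$ also for the map of $X_0$. By Lemma~\ref{unique}, $\pi k$ is $G$-homotopic to $\gamma\pi$ on $X_0$. Since $\pi\colon K\to S_c$ is a $G$-homotopy equivalence, $k$ extends to a $G$-map $\hat k\colon K\to K$ with $\pi\hat k\simeq\gamma\pi$. The centralizer of $\rho_c(G)$ is finite, so $\gamma$ is simplicial in some $G$-triangulation. Thus $\hat k$ induces a simple self-equivalence of $C_*(K,J)$.

The map $\hat k$ carries each singular arc into a singular arc, and is bijective on endpoints. Over the two ends of a tube it is given by two equivariant isometries with the same effect on orientation. These can be joined by a path of equivariant isometries, since the centralizer in $SO(4)$ of an isotropy group is $T^2$, $U(2)$ or $SO(4)$. So we may deform $\hat k$, relative to $X_0$, to be a fiberwise linear homeomorphism on the tubes.

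We now want to deform $\hat k|_{\widetilde Q}$ off $J$. Apply Lemma~\ref{disjoin} with
\[P=Q,\qquad N=K\times_GEG,\qquad Z=J\times_GEG\simeq\coprod BC_i.\]
The map $\widetilde Q\to K$ is $3$-connected, and hence so is $\mathcal E\to Z$. The lateral boundaries of the tubes give a map $\coprod L_i\to\mathcal E$, which is therefore onto on $\pi_0$ and $\pi_1$. So $\bigoplus\Omega_1(L_i;\xi)\to\Omega_1(\mathcal E;\xi)$ is onto.

Both $TQ$ and $\nu$ are trivial over $L_i$. By the Pontryagin--Thom construction, every element of $\Omega_1(L_i;\xi)$ is represented by a map $L_i\times I\to S^3$ which is constant on the ends. Equivalently, it is represented by an equivariant map $u\colon S(V_i)\times I\to S(V_i)$ which is the identity on the ends. The representing one-manifold is the zero set of the straight-line homotopy in $V_i$ from the identity to $u$. Modify $\hat k$ on the corresponding tube by the cone on $u$, and insert this straight-line homotopy in a collar. This does not change the $G$-homotopy class of $\hat k$ relative to $X_0$, and it changes the obstruction by the chosen element. The new map on $L_i\times I$ is still a homotopy equivalence.

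We can thus make the obstruction vanish and arrange that $\hat k(\widetilde Q)\subset\widetilde Q$. The resulting map of $Q$ is a simple equivalence on $\coprod L_i\times I$. Relative to this subspace it induces the simple equivalence of $C_*(K,J)$ found above. So it is a simple homotopy equivalence.
\end{proof}

We use Ranicki's algebraic structure groups \cite{RanBook}. For a space $Y$ write $\cs(Y)=\cs_5(Y)$. It is functorial in $Y$ and fits into an exact sequence
\[H_5(Y;\mathbb L)\to L_5^s(\bz[\pi_1Y])\xrightarrow{\partial}\cs(Y)\to H_4(Y;\mathbb L)\to L_4^s(\bz[\pi_1Y]),\]
where $\mathbb L$ is the $1$-connective surgery spectrum. A simple homotopy equivalence $h$ of compact four-manifolds, relative to the boundary, has an invariant $\sigma(h)$ in $\cs$ of its target. This invariant is additive under gluing, and $\sigma(h_\theta)=\partial\theta$. It satisfies $\sigma(fg)=\sigma(f)+f_*\sigma(g)$ \cite{RanComp}. If $h$ is the boundary of a simple homotopy equivalence of five-manifold pairs, then $\sigma(h)$ maps to zero in $\cs$ of the target five-manifold.

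\begin{prop}\label{free}
If $X_\theta$ and $X_{\theta'}$ are equivalent, then $\theta=\theta'$.
\end{prop}

\begin{proof}
Call an element of $\cs(Q)$ \emph{peripheral} if it lies in the sum of the images of the groups $\cs(L_i)$.

Let $\phi\colon X_{\theta'}\to X_\theta$ be an equivalence. Shrink the balls in $X_{\theta'}$ so that they map into the interiors of those in $X_\theta$. Then $\phi$ identifies $W_{\theta'}$ with the union of $W_\theta$ and $h$-cobordisms attached to its boundary components. By Lemma~\ref{local}, each of these has a homotopy equivalence to a product $L\times I$ which is the identity on one end and linear on the other. Combining these maps with $h_\theta$ gives a homotopy equivalence $h\colon W_{\theta'}\to W_0$. In $\cs(Q)$, the element $\sigma(h)-\partial\theta$ is peripheral.

The self-equivalence $k=h\,h_{\theta'}^{-1}$ of $W_0$ satisfies the hypotheses of Lemma~\ref{extend}. That lemma shows that $\sigma(k)$ is peripheral in $\cs(Q)$. Since $k$ induces the identity on $\pi_1$, the composition formula gives $\sigma(h)=\sigma(k)+\partial\theta'$. Hence $\partial(\theta-\theta')$ is peripheral, say the image of $(\sigma_i)\in\bigoplus\cs(L_i)$.

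By \eqref{cyclicL}, $\cs(L_i)$ embeds in $H_4(L_i;\mathbb L)=\bz\oplus H_2(L_i;\bz/2)$. The first coordinate is detected by the signature, so $\cs(L_i)$ embeds in $H_2(L_i;\bz/2)$. By \eqref{handles}, the map $\bigoplus H_2(L_i;\bz/2)\to H_2(Q;\bz/2)$ is injective. The element $\partial(\theta-\theta')$ has zero image in $H_4(Q;\mathbb L)$, so every $\sigma_i$ is zero.

Thus $\theta-\theta'$ comes from $H_5(Q;\mathbb L)$, which is built from $H_1(Q;\bz)$ and $H_3(Q;\bz/2)$. Both are generated by the images of the $L_i$: the first because the $C_i$ generate $G$, and the second by \eqref{handles}. So $\theta-\theta'$ is a sum of elements induced from the groups $L_5^s(\bz C_i)$. These groups are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{local} and Proposition~\ref{type} show that $(\{a,b\},c)$ is an invariant of the equivalence class, and they prove (1) and (2). Section~\ref{models} realizes every value of this invariant. By Propositions~\ref{onto} and~\ref{free}, the classes with a given value are exactly the $X_\theta$, without repetition. The action $X_0$ is smooth by Lemma~\ref{modellemma}. The linear action $S_a\times S_b$ has invariants $(\{a,b\},a)$ and was chosen as $X_0$ for that value, which proves (3). The orders of the surgery groups are given by Proposition~\ref{Lgroups}.
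\end{proof}

\begin{proof}[Proof of Corollary~\ref{numbers}]
The six groups in (1) are those for which $U$ is trivial, and for each of them $L_5^s(\bz G)=0$. For any other group take $a=b=1$, $c\ne1$ and $\theta=0$. This action is smooth and is not equivalent to a linear one. Every automorphism of $H^2(\sxs)$ preserving the intersection form up to sign is induced by an isometry. So the action is not conjugate to a linear one by any homeomorphism.

For $\icos$ there are three pairs $\{a,b\}$, two values of $c$, and two values of $\theta$. The linear actions correspond to the four ordered pairs $(a,b)$. Finally, (3) follows from the isomorphism $\widetilde K_0(\bz D_p)\cong\mathrm{Cl}$ \cite[\S50]{CR}.
\end{proof}

\end{document}
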